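\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A Congruence Obstruction for Distance-Regular Graphs]
{A Congruence Obstruction for Distance-Regular Graphs of Diameter Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that no distance-regular graph has intersection array $\{50,42,9;\allowbreak 1,2,42\}$. This is one of the two arrays possible for a distance-regular graph that is locally the Hoffman--Singleton graph. Such a graph must therefore be an antipodal $22$-cover of $K_{51}$, whose existence we do not decide. We also exclude the Shilla array $\{30,22,9;1,3,20\}$, the array $\{39,30,4;1,5,36\}$, and infinitely many parameter sets of antipodal covers of complete graphs, including $(u^2,u-2,u+2)$ whenever $u>1$ has only prime factors congruent to $1$ modulo $4$. These results follow from a congruence modulo $4$ for the rank of a rational idempotent, which we obtain from the Gauss sums of the lattice of integer vectors in its image.
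\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Distance-regular graphs of diameter three}
A finite connected graph $\Gamma$ of diameter $D$ is \emph{distance-regular} if there are integers $a_i,b_i,c_i$ such that, whenever two vertices $x,y$ are at distance $i$, the vertex $y$ has exactly $c_i$, $a_i$ and $b_i$ neighbours at distance $i-1$, $i$ and $i+1$ from $x$, respectively. Its \emph{intersection array} is
\[
\{b_0,b_1,\ldots,b_{D-1};\ c_1,c_2,\ldots,c_D\}.
\]
The array determines the eigenvalues of $\Gamma$ and their multiplicities. A central problem is to decide which of the arrays that pass the standard integrality and positivity tests belong to a graph. We refer to the monograph \cite{BCN} and the survey \cite{DKT}.

A graph is \emph{locally} $\Delta$ if the neighbourhood of every vertex induces a copy of $\Delta$. Only three distance-regular graphs with $c_2\geq2$ and without induced quadrangles are known, and each is locally a Moore graph. The icosahedron is locally a pentagon, while the Doro graph and the Conway--Smith graph are locally Petersen; see \cite[Section~1.16]{BCN} and \cite[Section~3]{Gav}. The next Moore graph is the Hoffman--Singleton graph. Gavrilyuk and Makhnev \cite{GM} proved that a distance-regular graph that is locally the Hoffman--Singleton graph has intersection array
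\begin{equation}\label{eq:two-arrays}
\{50,42,9;1,2,42\}\qquad\text{or}\qquad\{50,42,1;1,2,50\}.
\end{equation}
The existence of graphs with these arrays is recorded as open in \cite[Section~3]{Gav}, and their classification is Problem~50 of \cite[Section~18.9]{DKT}.

A distance-regular graph of diameter $3$ is a \emph{Shilla graph} if its second largest eigenvalue is $a_3$. Koolen and Park \cite{KP} reduced the Shilla graphs with $b_0=3a_3$ to twelve arrays. Two of these are realized, and several have since been excluded; see \cite{BSW,EM}. For the array $\{30,22,9;1,3,20\}$, Efimov and Makhnev \cite{EM} studied the automorphisms of a putative graph, leaving its existence undecided.

The antipodal distance-regular graphs of diameter $3$ are covers of complete graphs. An \emph{$(n,r,c_2)$-cover} is a distance-regular graph with intersection array
\[
\{n-1,(r-1)c_2,1;\ 1,c_2,n-1\},\qquad r\geq2.
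\]
Its eigenvalues are $n-1$, $-1$, and the two roots $\theta>\tau$ of
\begin{equation}\label{eq:cover-polynomial}
x^2-\delta x-(n-1),\qquad \delta=n-2-rc_2.
\end{equation}
Godsil and Hensel \cite{GH} gave the basic existence conditions and organized the parameter sets according to $\delta$. The values $\delta=-2,0,2$ are the ones that allow infinitely many parameter sets with a fixed $r$.

Nonexistence proofs for particular arrays commonly use claws and cliques in a neighbourhood \cite{KP,BSW}, triple intersection numbers \cite{Vidali}, or the spectrum of a neighbourhood \cite{GV}. Our argument is arithmetic, and its closest predecessors concern spherical designs. Bannai, Munemasa and Venkov \cite{BMV} and Nebe and Venkov \cite{NV} excluded tight designs by studying the discriminant group of an associated even lattice, which Milgram's formula ties to the dimension. Xu \cite{Xu} extended their results using the fact that the Gauss sum at a prime $p\equiv1\pmod4$ is real, however large the $p$-primary component may be. We use that device, together with the observation, also used in \cite{Xu}, that a $2$-primary component with integral norms has a real Gauss sum.

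\subsection{Our contributions}
Our first result settles the first array in \eqref{eq:two-arrays}, with no assumption on neighbourhoods or automorphisms, along with two other arrays.

\begin{theorem}\label{thm:arrays}
There is no distance-regular graph with any of the intersection arrays
\[
\{50,42,9;1,2,42\},\qquad \{30,22,9;1,3,20\},\qquad \{39,30,4;1,5,36\}.
\]
\end{theorem}

By \eqref{eq:two-arrays}, every distance-regular graph that is locally the Hoffman--Singleton graph is thus a $(51,22,2)$-cover. This resolves one of the two cases of Problem~50 in \cite{DKT}. The other case remains open, for a reason given at the end of Section~\ref{sec:covers}.

Theorem~\ref{thm:arrays} comes from a general condition that can be read off from the intersection array. Let $\bm A_0,\ldots,\bm A_D$ be the distance matrices of $\Gamma$, let $\bm J$ be the all-ones matrix, and write $N_{\odd}$ for the largest odd divisor of a positive integer $N$.

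\begin{theorem}\label{thm:congruence}
Let $\Gamma$ be a distance-regular graph on $v$ vertices, and let
\[
\bm E=\sum_{i=0}^De_i\bm A_i,\qquad e_i\in\Q,
\]
be an idempotent of rank $m\geq1$ with $\bm E\bm J=\bm0$. Let $d$ be the least common denominator of the numbers $e_i$, and let $c$ be the least common denominator of the differences $e_i-e_0$. Suppose that $4\nmid d$ and that no prime $p\equiv3\pmod4$ divides $c$. Then
\begin{equation}\label{eq:congruence}
m+1\equiv d_{\odd}+\frac{\varepsilon v}{2}\pmod4,
\end{equation}
where $\varepsilon=1$ if the reduced denominator of $m/v$ is even, and $\varepsilon=0$ otherwise.
\end{theorem}

For covers of complete graphs we obtain an explicit condition. It does not restrict the prime factors of $r$.

\begin{theorem}\label{thm:covers}
Suppose that an $(n,r,c_2)$-cover exists, that $n$ is odd, and that $\theta$ and $\tau$ are integers. Suppose that $\theta-\tau$ is divisible neither by $4$ nor by a prime $p\equiv3\pmod4$. Let $\eta\in\{\theta,\tau\}$ be the one that is divisible by the higher power of $2$. Then
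\begin{equation}\label{eq:cover-congruence}
\gcd(r,\eta+1)\equiv1+(r-1)\eta\pmod4.
\end{equation}
\end{theorem}

Theorem~\ref{thm:covers} removes infinitely many parameter sets with $\delta=2$. Let $u>1$ have only prime factors congruent to $1$ modulo $4$, and let $r\geq2$ divide $u^2-4$. For the parameters $(u^2,r,(u^2-4)/r)$ we have $\theta=u+1$ and $\tau=\eta=1-u$, and the multiplicities $u(u\mp1)(r-1)/2$ are integers. However, \eqref{eq:cover-congruence} requires
\[
\gcd(r,u-2)\equiv1\pmod4.
\]
This fails for $r=u-2$, and it fails for $r=3$ whenever $u\equiv2\pmod3$. Small parameter sets with $\delta\neq2$ that have integral multiplicities and violate \eqref{eq:cover-congruence} include
\[
(41,14,3),\quad(43,40,1),\quad(71,18,4),\quad(73,35,2),\quad(101,6,14).
\]

\subsection{Organization}
Section~\ref{sec:preliminaries} fixes notation and evaluates the squares of the Gauss sums that we need. Section~\ref{sec:lattice} attaches an even lattice to a rational idempotent and relates its rank to its determinant. Section~\ref{sec:arrays} deduces Theorem~\ref{thm:congruence} and applies it to the three arrays. Section~\ref{sec:covers} computes the relevant part of the determinant for a cover and proves Theorem~\ref{thm:covers}.

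\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notations}
We write $\ii$ for the imaginary unit, $\bm I$ for the identity matrix and $\bm1$ for the all-ones vector. A subscript on $\bm I$ or $\bm J$ indicates the order. For a prime $p$, let $\nu_p$ be the $p$-adic valuation, and let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$.

For a distance-regular graph on $v$ vertices, $\bm A_i$ is the $0$--$1$ matrix of the relation of being at distance $i$. It has row sum $k_i$, where $k_0=1$ and $k_{i+1}=k_ib_i/c_{i+1}$. We have $a_i=b_0-b_i-c_i$, with $c_0=b_D=0$. Suppose that a nonzero real sequence $(w_0,\ldots,w_D)$ satisfies
\begin{equation}\label{eq:recurrence}
c_iw_{i-1}+a_iw_i+b_iw_{i+1}=\lambda w_i\qquad(0\leq i\leq D).
\end{equation}
Then $\lambda$ is an eigenvalue of $\bm A_1$, and the orthogonal projection onto its eigenspace is
\begin{equation}\label{eq:idempotent}
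\bm E_\lambda=\frac{w_0}{\sum_{i}k_iw_i^2}\sum_{i=0}^Dw_i\bm A_i;
\end{equation}
see \cite[Section~4.1]{BCN}. If $\lambda\neq b_0$, then $\bm E_\lambda\bm J=\bm0$. The rank of an idempotent $\sum_ie_i\bm A_i$ equals its trace $ve_0$.

\subsection{Lattice theory}
Let $L$ be a lattice of rank $m$ in a Euclidean space, and let $L^*$ be its dual in the real span of $L$. Assume that $L$ is \emph{even}, so that $\ip{\bm w}{\bm w}\in2\Z$ for all $\bm w\in L$. The group $L^*/L$ has order $\det L$. It carries the quadratic form and the nondegenerate bilinear form
\[
q(\bm u+L)=\tfrac12\ip{\bm u}{\bm u}\bmod\Z,\qquad
b(\bm u+L,\bm w+L)=\ip{\bm u}{\bm w}\bmod\Z.
\]
Let $H_p(L)$ be the Sylow $p$-subgroup of $L^*/L$. Distinct Sylow subgroups are orthogonal, so $b$ is nondegenerate on each of them. Put
\[
G_p(L)=\frac1{\sqrt{|H_p(L)|}}\sum_{u\in H_p(L)}\exp\bigl(2\pi\ii\, q(u)\bigr).
\]
Nondegeneracy gives $|G_p(L)|=1$. Milgram's formula \cite[Appendix~4]{MH} states that
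\begin{equation}\label{eq:milgram}
\prod_{p\text{ prime}}G_p(L)=\exp(2\pi\ii m/8).
\end{equation}
We only need the square of this identity. The next two lemmas are classical, and we include their short proofs; the splitting in the first one is due to Wall \cite{Wall}.

\begin{lemma}\label{lem:odd}
If $p$ is odd, then $G_p(L)^2=(-1)^{(|H_p(L)|-1)/2}$.
\end{lemma}
\begin{proof}
We prove the same formula for the normalized Gauss sum of every subgroup $H\subseteq H_p(L)$ on which $b$ is nondegenerate, by induction on $|H|$. The trivial group is clear.

Let $N>1$ be the exponent of $H$. By nondegeneracy, some value $b(u,w)$ with $u,w\in H$ has order $N$ in $\Q/\Z$. Since $N$ is a power of the odd prime $p$ and
\[
2b(u,w)=b(u+w,u+w)-b(u,u)-b(w,w),
\]
there is $y\in\{u,w,u+w\}$ for which $b(y,y)$ has order $N$. Hence $H$ is the orthogonal direct sum of the cyclic group $\langle y\rangle$, of order $N$, and its orthogonal complement in $H$. The form $b$ is nondegenerate on this complement.

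We have $N^2q(y)=q(Ny)=0$ and $2q(y)=b(y,y)$. Therefore $q(y)=a/N$ with $p\nmid a$. Gauss's evaluation \cite[Chapter~1]{BEW} gives
\[
\Biggl(\frac1{\sqrt N}\sum_{j=0}^{N-1}\exp(2\pi\ii aj^2/N)\Biggr)^2=(-1)^{(N-1)/2}.
\]
Gauss sums multiply over orthogonal direct sums, and $N\mapsto(-1)^{(N-1)/2}$ is multiplicative on odd integers. This completes the induction.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $2H_2(L)=0$. Suppose that $\bm z+L\in H_2(L)$ satisfies
\[
\ip{\bm z}{\bm u}\equiv\ip{\bm u}{\bm u}\pmod\Z\qquad\text{for all }\bm u+L\in H_2(L).
\]
Then $G_2(L)^2=\exp(\pi\ii\ip{\bm z}{\bm z})$.
\end{lemma}
\begin{proof}
Let $\bm u+L\in H_2(L)$. Since $2\bm u\in L$, we have $4\ip{\bm u}{\bm u}\in2\Z$. Thus
\[
\ip{\bm u+\bm z}{\bm u+\bm z}\equiv\ip{\bm z}{\bm z}+3\ip{\bm u}{\bm u}
\equiv\ip{\bm z}{\bm z}-\ip{\bm u}{\bm u}\pmod{2\Z}.
\]
Translating the summation variable by $\bm z$ gives
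$G_2(L)=\exp(\pi\ii\ip{\bm z}{\bm z})\,\overline{G_2(L)}$.
Now multiply by $G_2(L)$ and use $|G_2(L)|=1$.
\end{proof}

\section{The lattice associated with an idempotent}\label{sec:lattice}

Throughout this section, $\bm P$ is a symmetric $v\times v$ matrix with rational entries such that
\begin{equation}\label{eq:projection}
\bm P^2=\bm P,\qquad \bm P\bm1=\bm0,\qquad m=\operatorname{rank}\bm P\geq1.
\end{equation}
Define
\[
\Lambda=\Z^v\cap\bm P\R^v,
\]
with the standard inner product of $\R^v$.

\begin{lemma}\label{lem:lattice}
The following holds.
\begin{enumerate}
\item[(i)] $\Lambda$ is an even lattice of rank $m$, and $\Lambda^*=\bm P\Z^v$.
\item[(ii)] For every prime $p$, the group $H_p(\Lambda)$ is isomorphic to the subgroup of $(\Q/\Z_{(p)})^v$ generated by the columns of $\bm P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The rank is $m$ because $\bm P$ is rational. Every $\bm w\in\Lambda$ is orthogonal to $\bm1$, so $\sum_xw_x^2\equiv\sum_xw_x=0\pmod2$. Thus $\Lambda$ is even.

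For $\bm a\in\Z^v$ and $\bm w\in\Lambda$ we have $\ip{\bm P\bm a}{\bm w}=\ip{\bm a}{\bm w}\in\Z$, so $\bm P\Z^v\subseteq\Lambda^*$. Conversely, $\Z^v/\Lambda$ is torsion-free, so $\Lambda$ is a direct summand of $\Z^v$. Every homomorphism $\Lambda\to\Z$ therefore extends to $\Z^v$ and has the form $\bm w\mapsto\ip{\bm a}{\bm w}=\ip{\bm P\bm a}{\bm w}$ with $\bm a\in\Z^v$.

(ii) Reduction modulo $\Z^v$ maps $\Lambda^*=\bm P\Z^v$ onto the subgroup of $(\Q/\Z)^v$ generated by the columns of $\bm P$. Its kernel is $\Lambda^*\cap\Z^v=\Lambda$. The map $\Q/\Z\to\Q/\Z_{(p)}$ is the projection onto the $p$-primary part, which gives the claim.
\end{proof}

The next proposition is the common step in all our results. Its proof identifies a vector $\bm z$ as in Lemma~\ref{lem:two} whose norm modulo $2$ depends only on $v$ and $m$.

\begin{proposition}\label{prop:main}
Suppose that all diagonal entries of $\bm P$ are equal and that all entries of $2\bm P$ lie in $\Z_{(2)}$. Put $\varepsilon=0$ if $m/v\in\Z_{(2)}$, and $\varepsilon=1$ otherwise. Then
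\begin{equation}\label{eq:main}
m+1\equiv(\det\Lambda)_{\odd}+\frac{\varepsilon v}{2}\pmod4.
\end{equation}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:lattice}(ii) gives $2H_2(\Lambda)=0$. The diagonal entries of $\bm P$ equal $m/v$, which is congruent to $\varepsilon/2$ modulo $\Z_{(2)}$. Hence, for every $\bm a\in\Z^v$,
\begin{equation}\label{eq:norm}
\ip{\bm P\bm a}{\bm P\bm a}
=\frac mv\sum_xa_x^2+\sum_{x<y}2P_{x,y}\,a_xa_y
\equiv\frac\varepsilon2\sum_xa_x\pmod{\Z_{(2)}}.
\end{equation}
If $\bm P\bm a+\Lambda\in H_2(\Lambda)$, then $2\bm P\bm a\in\Lambda$. In that case both sides of \eqref{eq:norm} lie in $\frac12\Z$, so \eqref{eq:norm} holds modulo $\Z$.

We claim that
\begin{equation}\label{eq:G2}
G_2(\Lambda)^2=\ii^{\,\varepsilon v/2}.
\end{equation}
If $\varepsilon=0$, this is Lemma~\ref{lem:two} with $\bm z=\bm0$.

Suppose that $\varepsilon=1$, so that $v$ is even. By \eqref{eq:norm}, the parity of $\sum_xa_x$ depends only on $\bm P\bm a$. Thus $\bm P\bm a\mapsto\sum_xa_x\bmod2$ is a well-defined homomorphism $\Lambda^*\to\Z/2\Z$. Since $\Lambda^*$ is free, it lifts to a homomorphism $\Lambda^*\to\Z$, which is the inner product with some $\bm y\in(\Lambda^*)^*=\Lambda$. Therefore
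\[
\ip{\bm y}{\bm a}=\ip{\bm y}{\bm P\bm a}\equiv\sum_xa_x\pmod2\qquad\text{for all }\bm a\in\Z^v.
\]
In other words, every coordinate of $\bm y$ is odd.

Put $\bm z=\bm y/2$. For $\bm w\in\Lambda$ we have $\ip{\bm y}{\bm w}\equiv\sum_xw_x=0\pmod2$. Hence $\bm z\in\Lambda^*$, and $\bm z+\Lambda\in H_2(\Lambda)$ because $2\bm z\in\Lambda$. For each class $\bm P\bm a+\Lambda\in H_2(\Lambda)$ we have
\[
\ip{\bm z}{\bm P\bm a}\equiv\frac12\sum_xa_x\equiv\ip{\bm P\bm a}{\bm P\bm a}\pmod\Z,
\]
so Lemma~\ref{lem:two} applies. Odd squares are $1$ modulo $8$, and consequently
\[
\ip{\bm z}{\bm z}=\frac14\sum_xy_x^2\equiv\frac v4\pmod{2\Z}.
\]
This proves \eqref{eq:G2}.

Write $N=(\det\Lambda)_{\odd}$. By Lemma~\ref{lem:odd}, the product of $G_p(\Lambda)^2$ over the odd primes is $(-1)^{(N-1)/2}=\ii^{\,N-1}$. Squaring \eqref{eq:milgram} and using \eqref{eq:G2}, we obtain
\[
\ii^{\,m}=\ii^{\,N-1+\varepsilon v/2},
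\]
which is \eqref{eq:main}.
\end{proof}

Only the primes $p\equiv3\pmod4$ affect $(\det\Lambda)_{\odd}$ modulo $4$. To apply Proposition~\ref{prop:main}, it is therefore enough to know $|H_p(\Lambda)|$ for those primes.

\section{Proofs of Theorems~\ref{thm:arrays} and~\ref{thm:congruence}}\label{sec:arrays}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
The matrix $\bm P=\bm E$ satisfies \eqref{eq:projection} and has constant diagonal. Since $4\nmid d$, the entries of $2\bm E$ lie in $\Z_{(2)}$. Thus Proposition~\ref{prop:main} applies.

Let $p\equiv3\pmod4$ be prime. Since $p\nmid c$, all the $e_i$ are congruent to $e_0$ modulo $\Z_{(p)}$. Their common class in $\Q/\Z_{(p)}$ has order $p^{\nu_p(d)}$, and every column of $\bm E$ is congruent to $e_0\bm1$. By Lemma~\ref{lem:lattice}(ii), the group $H_p(\Lambda)$ is cyclic of order $p^{\nu_p(d)}$. Hence $(\det\Lambda)_{\odd}\equiv d_{\odd}\pmod4$, and \eqref{eq:main} becomes \eqref{eq:congruence}.
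\end{proof}

As an example, the eigenvalue $-3$ of the Hoffman--Singleton graph has idempotent $\frac1{50}(21\bm A_0-9\bm A_1+\bm A_2)$. Here $m=21$, $v=d=50$, $c=5$ and $\varepsilon=1$, and indeed $22\equiv25+25\pmod4$. We now show that each of the three arrays fails this test.

\begin{proof}[Proof of Theorem~\ref{thm:arrays}]
Suppose that a graph with one of the arrays exists. In each row of the following table, direct substitution shows that the sequence $(w_i)$ satisfies \eqref{eq:recurrence}.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
array & $(a_1,a_2,a_3)$ & $(k_1,k_2,k_3)$ & $\lambda$ & $(w_0,w_1,w_2,w_3)$ & $\sum_ik_iw_i^2$\\
\hline
$\{50,42,9;1,2,42\}$ & $(7,39,8)$ & $(50,1050,225)$ & $-6$ & $(75,-9,1,-3)$ & $12750$\\
$\{30,22,9;1,3,20\}$ & $(7,18,10)$ & $(30,220,99)$ & $0$ & $(22,0,-1,2)$ & $1100$\\
$\{39,30,4;1,5,36\}$ & $(8,30,3)$ & $(39,234,26)$ & $-1$ & $(39,-1,-1,9)$ & $3900$
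\end{tabular}
\end{center}

For the first array, $v=1326$, and \eqref{eq:idempotent} gives
\[
\bm E_{-6}=\frac1{170}\bigl(75\bm A_0-9\bm A_1+\bm A_2-3\bm A_3\bigr).
\]
We have $m=585$, $d=170$ and $c=85=5\cdot17$. Moreover $m/v=15/34$, so $\varepsilon=1$. Theorem~\ref{thm:congruence} requires $586\equiv85+663\pmod4$. The left side is $2$ and the right side is $0$ modulo $4$, a contradiction.

For the second array, $v=350$ and
\[
\bm E_{0}=\frac1{50}\bigl(22\bm A_0-\bm A_2+2\bm A_3\bigr).
\]
We have $m=154$ and $c=d=50$. Moreover $m/v=11/25$, so $\varepsilon=0$. Theorem~\ref{thm:congruence} requires $155\equiv25\pmod4$, which is false.

For the third array, $v=300$ and $\bm E_{-1}=\frac1{100}(39\bm A_0-\bm A_1-\bm A_2+9\bm A_3)$. This denominator is divisible by $4$, so we use the complementary idempotent
\[
\bm E=\bm I-\frac1{300}\bm J-\bm E_{-1}
=\frac1{150}\bigl(91\bm A_0+\bm A_1+\bm A_2-14\bm A_3\bigr).
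\]
It satisfies $\bm E\bm J=\bm0$, with $m=182$, $d=150$ and $c=10$. Moreover $m/v=91/150$, so $\varepsilon=1$. Theorem~\ref{thm:congruence} requires $183\equiv75+150\pmod4$, which is again false.
\end{proof}

\section{Proof of Theorem~\ref{thm:covers}}\label{sec:covers}

In a cover, a prime divisor $p$ of $r$ may give a noncyclic group $H_p(\Lambda)$. We therefore compute these groups directly and apply Proposition~\ref{prop:main}.

Throughout this section, $\Gamma$ is an $(n,r,c_2)$-cover that satisfies the hypotheses of Theorem~\ref{thm:covers}. Write $v=nr$ and $\{\theta,\tau\}=\{\eta,\omega\}$. From \eqref{eq:cover-polynomial} we have
\begin{equation}\label{eq:product}
\eta\omega=1-n,\qquad(1+\eta)(1+\omega)=-rc_2,
\end{equation}
and hence
\begin{equation}\label{eq:n-identities}
n-(\eta-\omega)=(1-\eta)(1+\omega),\qquad n+(\eta-\omega)=(1+\eta)(1-\omega).
\end{equation}
The product $\eta\omega$ is even and $4\nmid\eta-\omega$. So $\eta$ is well defined, and exactly one of the following holds:
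\begin{enumerate}
\item[(a)] $\eta$ is even and $\omega$ is odd;
\item[(b)] $\eta\equiv0\pmod4$ and $\omega\equiv2\pmod4$.
\end{enumerate}
In case (b), the number $r$ is odd by \eqref{eq:product}. In both cases, $g=\gcd(r,\eta+1)$ is odd.

\subsection{Lemmas}
The vertices of $\Gamma$ fall into $n$ fibres of size $r$, where two distinct vertices lie in the same fibre exactly when they are at distance $3$. Each vertex has one neighbour in every other fibre \cite{GH}. Put $\bm A=\bm A_1$, and order the vertices by fibres, so that $\bm\Phi=\bm I+\bm A_3=\bm I_n\otimes\bm J_r$. Then
\[
\bm A\bm\Phi=\bm\Phi\bm A=\bm J-\bm\Phi,\qquad
\bm A^2=(n-1)\bm I+\delta\bm A+c_2(\bm J-\bm\Phi).
\]
Hence $(\bm A-\eta\bm I)(\bm A-\omega\bm I)$ vanishes on $\ker\bm\Phi$. The orthogonal projection onto the $\eta$-eigenspace of $\bm A$ in $\ker\bm\Phi$ is
\[
\bm F=\frac{\bm A-\omega\bm I}{\eta-\omega}\Bigl(\bm I-\frac1r\bm\Phi\Bigr)
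=\frac1{\eta-\omega}\Bigl(\bm A-\omega\bm I+\frac{(1+\omega)\bm\Phi-\bm J}{r}\Bigr).
\]
Define
\[
\bm P=\bm I-\frac1v\bm J-\bm F.
\]
The image of $\bm P$ contains the fibre-constant vectors orthogonal to $\bm1$. Thus $\bm P$ satisfies \eqref{eq:projection}, and its diagonal is constant. Let $m$ and $\Lambda$ be as in Section~\ref{sec:lattice}. By \eqref{eq:product} and \eqref{eq:n-identities},
\begin{equation}\label{eq:P}
\bm P=\bm I-\frac{\bm A-\omega\bm I}{\eta-\omega}
-\frac{\rho}{\eta-\omega}\Bigl(\bm\Phi-\frac{1-\eta}{n}\bm J\Bigr),
\qquad\rho=\frac{1+\omega}{r}=-\frac{c_2}{1+\eta}.
\end{equation}

\begin{lemma}\label{lem:cover-two}
The entries of $2\bm P$ lie in $\Z_{(2)}$, and $m/v\in\Z_{(2)}$. Moreover,
\begin{equation}\label{eq:cover-rank}
m+1\equiv n\bigl(1+(r-1)\eta\bigr)\pmod4.
\end{equation}
\end{lemma}
\begin{proof}
Both $n$ and $1+\eta$ are odd, so \eqref{eq:P} shows that $(\eta-\omega)\bm P$ has entries in $\Z_{(2)}$. Since $4\nmid\eta-\omega$, so does $2\bm P$. In case (a), $\eta-\omega$ is odd, so the diagonal entry $m/v$ lies in $\Z_{(2)}$. In case (b), the same conclusion holds because $v$ is odd.

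The trace of $\bm F$ is $-n(r-1)\omega/(\eta-\omega)$. Therefore
\[
m+1=nr+\frac{n(r-1)\omega}{\eta-\omega}
=n\Bigl(1+\frac{(r-1)\eta}{\eta-\omega}\Bigr).
\]
In case (a), the numerator $(r-1)\eta$ is even and the denominator is odd, so the last fraction is congruent to $(r-1)\eta$ modulo $4\Z_{(2)}$. In case (b), we have $8\mid(r-1)\eta$ and $\nu_2(\eta-\omega)=1$, so both numbers lie in $4\Z_{(2)}$. This proves \eqref{eq:cover-rank}.
\end{proof}

\begin{lemma}\label{lem:cover-odd}
For every prime $p\equiv3\pmod4$, we have $|H_p(\Lambda)|=p^{\nu_p(n)+n\nu_p(g)}$.
\end{lemma}
\begin{proof}
By hypothesis, $\eta-\omega$ is a unit of $\Z_{(p)}$. So \eqref{eq:P} shows that, modulo $\Z_{(p)}$, the matrix $\bm P$ is a unit multiple of $\bm R\otimes\bm J_r$, where
\[
\bm R=\rho\Bigl(\bm I_n-\frac{1-\eta}{n}\bm J_n\Bigr).
\]
By Lemma~\ref{lem:lattice}(ii), the group $H_p(\Lambda)$ is isomorphic to the subgroup of $(\Q/\Z_{(p)})^n$ generated by the columns of $\bm R$.

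Suppose first that $p\nmid r$. Then $\nu_p(g)=0$ and $\rho\in\Z_{(p)}$, and \eqref{eq:n-identities} gives
\[
\bm R\equiv-\frac{n-(\eta-\omega)}{nr}\,\bm J_n\pmod{\Z_{(p)}}.
\]
If $p\nmid n$, this matrix has entries in $\Z_{(p)}$. If $p\mid n$, the numerator is prime to $p$. In either case the group is cyclic of order $p^{\nu_p(n)}$.

Suppose next that $p\mid r$. By \eqref{eq:product} and $p\nmid\eta-\omega$, the prime $p$ divides exactly one of $1+\eta$ and $1+\omega$. Then \eqref{eq:n-identities} gives $n\equiv\pm(\eta-\omega)\pmod p$, so $p\nmid n$.

If $p\mid1+\omega$, then $\nu_p(g)=0$ and $\rho=-c_2/(1+\eta)\in\Z_{(p)}$. The group is trivial, as required.

If $p\mid1+\eta$, then $\nu_p(1+\eta)=\nu_p(rc_2)\geq\nu_p(r)$, so $\nu_p(g)=\nu_p(r)$. Also $\nu_p(\rho)=-\nu_p(r)$. The matrix $\bm I_n-\frac{1-\eta}{n}\bm J_n$ has entries in $\Z_{(p)}$ and determinant $\eta\equiv-1\pmod p$, so it is invertible over $\Z_{(p)}$. The group is therefore isomorphic to $(\Z/p^{\nu_p(g)}\Z)^n$.
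\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
By Lemma~\ref{lem:cover-two}, Proposition~\ref{prop:main} applies to $\bm P$ with $\varepsilon=0$. Since $n$ and $g$ are odd, Lemma~\ref{lem:cover-odd} gives
\[
(\det\Lambda)_{\odd}\equiv ng^n\equiv ng\pmod4.
\]
Combining this with \eqref{eq:main} and \eqref{eq:cover-rank}, we get
\[
n\bigl(1+(r-1)\eta\bigr)\equiv ng\pmod4.
\]
Cancelling the odd number $n$ yields \eqref{eq:cover-congruence}.
\end{proof}

The second array in \eqref{eq:two-arrays} is that of a $(51,22,2)$-cover, with $\theta=10$ and $\tau=-5$. Here $3$ divides $\theta-\tau$, and we have no independent way to find the parity of $\nu_3(\det\Lambda)$. Our method therefore does not decide this array.

\end{document}
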